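\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\TT}{\mathcal T}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\nbd}{\mathcal N}
\newcommand{\ep}{\epsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\lT}{\ell_{\mathcal T}}
\newcommand{\lC}{\ell_{\mathcal C}}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Sharp constants for quasi-projections in Teichm\"uller space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The Teichm\"uller metric is not negatively curved, but its thick geodesics behave in many ways as if it were. The basic result of this kind is Minsky's theorem \cite{Mi} that the closest-point projection to such a geodesic is contracting. His constants come from compactness arguments, which say nothing about their size. Here we find the order of magnitude of the contraction constant, as a function of both the thickness and the topology.

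Let $S$ have genus $g$ and $p$ punctures, with $3g-3+p\ge2$, and put $\chi=|\chi(S)|$. A point of the Teichm\"uller space $\TT(S)$ is \emph{$\ep$-thick} if every essential non-peripheral simple closed curve has extremal length at least $\ep$ there. A geodesic segment, ray or line $L$ is $\ep$-thick if all its points are. For $a\ge0$ set
$$\pi^a_L(\sigma)=\{x\in L: d(\sigma,x)\le d(\sigma,L)+a\},\qquad \pi_L=\pi_L^0,$$
and let $\nbd_r(\sigma)$ be the closed ball of radius $r$. Minsky found $b_0,b_1,b_2$, depending on $\ep$ and $S$, such that every $\ep$-thick $L$ satisfies $\diam\pi_L(\sigma)\le b_0$ and
\begin{equation}
\diam\pi_L(\nbd_r(\sigma))\le b_2\quad\text{whenever } r=d(\sigma,L)-b_1>0. \tag{$*$}
\end{equation}
The published version of his paper also shows that $(*)$ fails if $L$ lies in no thick part.

Throughout, $c$ and $C$ denote positive \emph{absolute} constants, which may change from line to line. The constants implied by $O(\cdot)$ and $\asymp$ are also absolute.

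\medskip\noindent
{\bf Theorem \ref{quasimap}} (Quasi-map) {\em If $L$ is $\ep$-thick and $\ep\le1$, then $\diam\pi^a_L(\sigma)\le C\chi^2/\ep+2a$ for all $\sigma$ and $a$.}

\medskip
The contraction theorem can be stated with no hypothesis on the geodesic.

\medskip\noindent
{\bf Theorem \ref{contraction}} (Contraction) {\em Let $L$ be any geodesic, let $B$ be the closed ball of radius $d(\sigma,L)$ about $\sigma$, and let $\ep\le1$. No $\ep$-thick subsegment of $L$ of length $C\chi^3/\ep$ lies between two points of $\pi_L(B)$. In particular an $\ep$-thick geodesic satisfies $(*)$ with $b_1=0$ and $b_2=C\chi^3/\ep$.}

\medskip
For closed surfaces one may take $C=7000$ here. The exponents cannot be improved, on any surface.

\medskip\noindent
{\bf Theorem \ref{sharp}} (Sharpness) {\em There is an absolute $\ep_0>0$ such that for every $S$ and every $\ep\le\ep_0$, some pseudo-Anosov map has an $\ep$-thick axis $L$ with these properties:

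{\rm(a)} if $L$ satisfies $(*)$, with any $b_1\ge0$, then $b_2\ge c\chi^3/\ep$;

{\rm(b)} $\diam\pi_L^{C}(\sigma)\ge c\chi^2/\ep$ for some $\sigma$.}

\medskip
Thus the best contraction constant is comparable to $\chi^3/\ep$, uniformly in $S$ and in $\ep\le\ep_0$. Part (b) concerns almost-closest points, and we do not know whether it holds for $\pi_L$ itself.

The three factors of $\chi$ have separate sources. Around a cone angle of size $\chi$, an annulus of modulus $1/\ep$ spans a ratio $e^{\chi/\ep}$ of flat scales. About $\chi$ such annuli can be nested, so a curve on a thick surface can stay short in the flat metric for time $\chi^2/\ep$. Finally, about $\chi$ disjoint curves can do this one after another.

\medskip
Related negative curvature properties have been proved by Rafi \cite{R2}, Dowdall--Duchin--Masur \cite{DDM} and Frankel \cite{Fr}, and for Thurston's metric by Lenzhen--Rafi--Tao \cite{LRT}. To our knowledge the dependence of the contraction constant on $\ep$ and $S$ has not been determined before.

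Our upper bounds follow the plan of \cite{Mi}: compare extremal length with a flat quantity, and show that foliations balanced at distant times intersect a great deal. What is new is the replacement of both compactness arguments by sharp estimates. Lemma \ref{systole} rests on the idea of expanding annuli \cite{Mi2,R1}, and the intersection count in Lemma \ref{compare} is well known (see \cite{Du}). Lemma \ref{crossing} is a quantitative relative of the superdensity theorem in \cite{So}. The examples combine the usual slit construction with Thurston's affine multitwists \cite{Th}.

Section \ref{applications} gives consequences for translation lengths, quasi-geodesics and horoballs.

\section{Preliminaries}

A \emph{curve} is an isotopy class of essential non-peripheral simple closed curves. Weighted curves are dense in the space $\MF(S)$ of measured foliations, on which extremal length $E_\sigma$ and intersection number $i$ are continuous. Write $|\alpha|_\sigma=E_\sigma(\alpha)^{1/2}$. We use the formulas of Kerckhoff \cite{K} and Gardiner--Masur \cite{GM}, with maxima over nonzero foliations:
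\begin{align}
d(\sigma,\tau)&=\log\max_\alpha\,|\alpha|_\tau/|\alpha|_\sigma,\label{K}\\
|\alpha|_\sigma&=\max_\beta\, i(\alpha,\beta)/|\beta|_\sigma.\label{GM}
\end{align}

Fix a curve $\alpha$ and a point $\tau$. Let $\sigma_r$ be the ray from $\tau$ given by the one-cylinder differential with core $\alpha$, so that $|\alpha|_{\sigma_r}=e^{-r}|\alpha|_\tau$. Then $e^{-r}|\beta|_{\sigma_r}\to i(\alpha,\beta)/|\alpha|_\tau$ for all $\beta\in\MF(S)$, by \cite{K} or \cite[Theorem 1]{W}. The convergence is monotone by (\ref{K}), hence locally uniform by Dini's theorem. So (\ref{K}) and (\ref{GM}) give
\begin{equation}
d(\sigma_r,\sigma)-r\ \searrow\ \log\bigl(|\alpha|_\sigma/|\alpha|_\tau\bigr)\qquad(r\to\infty),\label{busemann}
\end{equation}
locally uniformly in $\sigma$.

The core of an annulus of modulus $m$ has hyperbolic length at most $\pi/m$, by the Schwarz lemma. The collar lemma \cite{Bu} therefore has the following consequence. Fix $r\ge0$ and suppose $E_\sigma(\alpha)$ is small enough in terms of $r$ alone. Then the points of the standard collar of $\alpha$ at distance more than $r$ from its boundary form an annulus of modulus at least $1/E_\sigma(\alpha)-C_r$, where $C_r$ depends only on $r$. Distinct curves this short have disjoint collars.

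We also need Teichm\"uller's modulus theorem \cite[Chapter III]{A}: a plane annulus separating $\{x,y\}$ from $\{z,\infty\}$ has modulus at most
\begin{equation}
\frac1{2\pi}\log\Bigl(16+16\,\frac{|z-x|}{|y-x|}\Bigr).\label{teich}
\end{equation}

By a \emph{double cover} $\tilde S\to S$ we mean a connected two-sheeted cover in which some of the ramified punctures may have been filled in.

\begin{lemma}[Double covers]\label{covers}
Pullback embeds $\TT(S)$ isometrically in $\TT(\tilde S)$, and for $\ep\le1$ it takes $\ep$-thick points to $c\ep$-thick points. Each component of the preimage of a curve is essential and non-peripheral.
\end{lemma}

\begin{proof}
Integrable holomorphic quadratic differentials pull back to differentials of the same kind. So Teichm\"uller maps lift to Teichm\"uller maps, which gives the isometric embedding.

Call a disc \emph{trivial} if it has at most one puncture. A trivial disc in $S$ lifts to trivial discs, and a disc covered by a trivial disc is trivial. The second fact, applied to an innermost disc, proves the last assertion.

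Let $\alpha$ be a very short curve on a pulled-back structure, and let $U$ be the half of its collar on one side of the geodesic. The deck involution either moves $U$ off itself, or preserves both ends of $U$ and acts on it as a rotation. So $U$ covers an annulus in $S$ of at least the same modulus, whose core bounds no trivial disc. Hence $1/\ep\ge 1/(2E(\alpha))-C$.
\end{proof}

Suppose now that $S$ is closed, so that $\chi=2g-2$. A geodesic $L(t)$, parametrized by arclength, carries unit-area flat structures $q_t$. We obtain $q_t$ from $q_0$ by multiplying horizontal lengths by $e^t$ and vertical lengths by $e^{-t}$ (see \cite{St}). There are at most $2\chi$ singular points, with at most $6\chi$ vertical prongs in all, so their total cone angle is at most $6\pi\chi$. The universal cover is a CAT(0) plane. In particular geodesic loops are noncontractible, and closed balls in the universal cover are discs. The \emph{systole} of a flat structure is the length of a shortest noncontractible loop.

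Let $h(\alpha)$ and $v(\alpha)$ be the intersection numbers of $\alpha\in\MF(S)$ with the vertical and horizontal foliations of $q_0$. For a curve, these are the total horizontal and vertical variations of a flat geodesic representative. Write $|\alpha|_t=|\alpha|_{L(t)}$ and
$$e_t(\alpha)=\max\{e^th(\alpha),\,e^{-t}v(\alpha)\}.$$
Both foliations of $q_t$ have extremal length one, so $e_t(\alpha)\le|\alpha|_t$ by (\ref{GM}).

\section{Projections to thick geodesics}

It is enough to prove the upper bounds for closed surfaces. Indeed, if $p$ is even and positive, take a double cover ramified at all the punctures and fill them in. If $p$ is odd, first do this at all punctures but one, which leaves two punctures upstairs. These steps multiply $\chi$ by at most $4$, and Lemma \ref{covers} carries the conclusions back down to $S$. So in this section $S$ is closed.

\begin{theorem}[Quasi-map]\label{quasimap}
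If $L$ is $\ep$-thick and $\ep\le1$, then $\diam\pi^a_L(\sigma)\le C\chi^2/\ep+2a$ for all $\sigma$ and $a$.
\end{theorem}

The proof needs two estimates at a single point of $L$.

\begin{lemma}[Flat systole]\label{systole}
If $\sigma$ is $\ep$-thick and $\ep\le1$, every unit-area holomorphic quadratic differential on $\sigma$ has systole at least $\exp(-35\chi^2/\ep)$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a shortest noncontractible loop, of length $\delta$. Fix $x\in\gamma$, let $r(\cdot)$ be flat distance from $x$, and put $\Theta=7\pi\chi$. A minimizing path from $x$ ends with a straight segment issuing from $x$ or from a singular point. The total angle at these points is at most $\Theta$. Hence the level set at distance $r$ has length at most $\Theta r$, and the ball of radius $r$ has area at most $\Theta r^2/2$. The function $r(\cdot)$ is semialgebraic in flat charts. So, with finitely many exceptions which we ignore, its level sets are disjoint unions of piecewise smooth simple closed curves.

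We claim that for $\delta<r<\Theta^{-3/2}$ one of these curves is noncontractible. Otherwise they all bound discs, and $\gamma$ lies outside the discs. The complement of the discs is connected and contains $x$, so it lies within distance $r$ of $x$. Each disc lifts into a ball of radius $\Theta r/2$ about one of its boundary points. Thus all of $S$ is within $r+\Theta r/2\le\Theta r$ of $x$. Its area is then at most $\Theta^3r^2/2<1$, which is false.

Put $U=\log(\Theta^{-3/2}/\delta)$ and suppose $U>0$. The noncontractible level curves are disjoint, so they fall into at most $3\chi/2$ isotopy classes. One class $\gamma'$ therefore occurs for a set $\Lambda$ of values of $\log r$ of measure $|\Lambda|\ge2U/3\chi$. Let $\varrho$ be any conformal metric, written as a density against the flat one. By the coarea formula and Cauchy--Schwarz,
$$|\Lambda|\,\ell_\varrho(\gamma')\le\int_{\log r\in\Lambda}\frac\varrho r\,dA\le \operatorname{Area}(\varrho)^{1/2}\,(\Theta|\Lambda|)^{1/2}.$$
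So $\ep\le E_\sigma(\gamma')\le\Theta/|\Lambda|$, which gives $U\le33\chi^2/\ep$. Finally, $\frac32\log\Theta\le2\chi^2$.
\end{proof}

\begin{lemma}[Extremal length comparison]\label{compare}
If $q_t$ has systole at least $\delta$, then $|\alpha|_t\le32\delta^{-2}e_t(\alpha)$ for all $\alpha\in\MF(S)$.
\end{lemma}

\begin{proof}
Let $\alpha,\beta$ be curves, with flat lengths $\ell(\alpha),\ell(\beta)\ge\delta$. Cut their geodesic representatives into at most $4\ell(\alpha)/\delta$ and $4\ell(\beta)/\delta$ arcs of length at most $\delta/3$. A given lift of an arc of $\alpha$ meets at most one lift of a given arc of $\beta$. Since linked lifts of $\alpha$ and $\beta$ must meet, $i(\alpha,\beta)\le16\delta^{-2}\ell(\alpha)\ell(\beta)$. Now $\ell(\alpha)\le2e_t(\alpha)$, and $\ell(\beta)\le|\beta|_t$ because the area is one. Apply (\ref{GM}) and the density of weighted curves.
\end{proof}

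\begin{proof}[Proof of Theorem \ref{quasimap}]
Put the origin of $L$ midway between two points $L(\pm t)$ of $\pi^a_L(\sigma)$, with $t\ge0$. Choose $\alpha$ with $|\alpha|_0/|\alpha|_\sigma=e^{d(\sigma,L(0))}$. Then $|\alpha|_{\pm t}\le e^a|\alpha|_0$ by (\ref{K}). With $\delta=\exp(-35\chi^2/\ep)$, the two lemmas give
$$e^te_0(\alpha)=\max\{e_t(\alpha),e_{-t}(\alpha)\}\le e^a|\alpha|_0\le32\,e^a\delta^{-2}e_0(\alpha).$$
Hence $2t\le2a+142\chi^2/\ep$.
\end{proof}

We turn to balls.

\begin{theorem}[Contraction]\label{contraction}
Let $L$ be any geodesic, let $B$ be the closed ball of radius $d(\sigma,L)$ about $\sigma$, and let $\ep\le1$. No $\ep$-thick subsegment of $L$ of length $C\chi^3/\ep$ lies between two points of $\pi_L(B)$.
\end{theorem}

Fix $\delta\le1$ and set
$$R=(100\chi/\delta)^{5\chi},\qquad W=\log R.$$
Note that $32\delta^{-2}\le R^{1/2}$. The main step is to show that long, nearly horizontal segments cannot avoid long, nearly vertical ones.

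\begin{lemma}[Crossing]\label{crossing}
Suppose $q_t$ has systole at least $\delta$ for $|t|\le W$. Let $I,J$ be closed straight segments of $q_0$ containing no singular points, with holonomy vectors $(R,y)$ and $(x,R)$, where $|x|,|y|<1/R$. Then $I$ meets $J$.
\end{lemma}

\begin{proof}
Suppose they are disjoint. After a small perturbation, neither direction contains a saddle connection. Apply to $q_0$ the inverse of the matrix
$$G=\begin{pmatrix}1&x/R\\ y/R&1\end{pmatrix}.$$
Now $I$ is horizontal, $J$ is vertical, both have length $R$, and both foliations are minimal. For $|t|\le W$, the conjugate of $G$ by $\operatorname{diag}(e^t,e^{-t})$ has norm at most $2$. So the new surface has systole at least $\delta/2$ at each time $|t|\le W$. Its area is at most $2$.

Cut the surface along $I$, and along the vertical rays from the singular points and from the ends of $I$, each continued until it meets $I$. The pieces are rectangles with horizontal sides on $I$. The two sides of $I$ are divided into at most $6\chi+6$ intervals, so there are at most $3\chi+3\le5\chi$ rectangles. After a slight translation, $J$ lies inside one of them, whose height is at least $R$.

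By the pigeonhole principle, some interval $(H_1,H_2)\subset[1/R,R]$ contains no height of a rectangle and satisfies
$$H_2/H_1\ge R^{2/(5\chi)}=(100\chi/\delta)^2.$$
Call a rectangle \emph{tall} if its height is at least $H_2$, and \emph{short} otherwise. Let $P$ and $P'$ be the unions of the closed tall and short rectangles, respectively. Let $\Gamma$ consist of the horizontal sides of the tall rectangles, the vertical sides of the short ones, and the ends of $I$. Then
$$J\subset P,\qquad I\cap P\subset\Gamma,\qquad P\cap P'\subset\Gamma.$$

The tall rectangles have total width at most $2/H_2$. Pass to the time $t\in[-W,W]$ with $e^{2t}=H_1H_2$. The length of $\Gamma$ is then at most
$$4e^t/H_2+10\chi e^{-t}H_1\le12\chi(H_1/H_2)^{1/2}<\delta/8.$$
Cover $\Gamma$ by finitely many closed balls whose radii sum to less than $\delta/8$. If two balls meet, replace them by one ball containing both, whose radius is the sum of theirs. Eventually the balls are disjoint. By the systole bound they are embedded discs, so their complement $V$ is connected. As $V$ misses $P\cap P'$, it is either contained in $P$ or disjoint from $P$.

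At time $t$, both $I$ and $J$ are geodesic segments of length at least $1$. Neither fits in one of the balls, so both meet $V$. But a point of $J\cap V$ lies in $P$, and a point of $I\cap V$ does not. This is a contradiction.
\end{proof}

\begin{lemma}[Separation forces intersection]\label{intersection}
Suppose $q_t$ has systole at least $\delta$ for $|t|\le2W$. If $v(\alpha)<R^{-6}h(\alpha)$ and $h(\beta)<R^{-6}v(\beta)$, then
$$i(\alpha,\beta)\ge R^{-5}|\alpha|_0|\beta|_0.$$
\end{lemma}

\begin{proof}
By continuity and homogeneity we may take $\alpha$ and $\beta$ to be curves. Represent them by geodesics made of saddle connections, which we count with multiplicity. Write $h=h(\alpha)$.

Measure $\alpha$ at time $-2W$, when its length is at least $R^{-2}h$. Call a saddle connection \emph{long} if it then has length at least $\delta/2\chi$. Any $2\chi$ cyclically consecutive saddle connections of $\alpha$ contain a geodesic loop, so one of them is long. The long ones thus form a fraction at least $1/2\chi$ of the total number. It follows that they carry a fraction at least $1/(2\chi+1)\ge1/3\chi$ of the length.

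The saddle connections whose absolute slope exceeds $1$ at this time have total length at most $2R^2v(\alpha)\le R^{-2}h/6\chi$. Discard them. The remaining long ones have total length at least $R^{-2}h/6\chi$.

At time $0$, each of these has absolute slope at most $R^{-4}$ and horizontal component at least $R^2\delta/4\chi\ge2R$. Their horizontal components sum to at least $h/12\chi$. So their interiors contain at least $h/(24\chi R)\ge h/R^2$ segments like $I$ in Lemma \ref{crossing}, occupying disjoint parameter intervals of $\alpha$. In the same way, using time $2W$, we find at least $v(\beta)/R^2$ segments like $J$ in $\beta$.

By Lemma \ref{crossing}, each pair of segments crosses transversally at a regular point. Two geodesics of a CAT(0) plane that cross in this way meet only once and are linked. So every pair contributes separately to $i(\alpha,\beta)$, and
$$i(\alpha,\beta)\ge R^{-4}h(\alpha)v(\beta)=R^{-4}e_0(\alpha)e_0(\beta).$$
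Lemma \ref{compare} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{contraction}]
Take $\delta=\exp(-35\chi^2/\ep)$, so that $W\le185\chi^3/\ep$. Suppose that an $\ep$-thick subsegment of length $36W$ lies between two points of $\pi_L(B)$. Then one of its halves lies between a point $L(s)\in\pi_L(\sigma)$ and a point $L(t)\in\pi_L(\tau)$, for some $\tau\in B$. Parametrize $L$ so that this half is $[-7W,11W]$, with $s\le-7W$ and $t\ge11W$. By Lemma \ref{systole}, the systole is at least $\delta$ on this interval.

Let $o=L(0)$, and choose $\alpha,\beta$ with
$$|\alpha|_0/|\alpha|_\sigma=e^{d(\sigma,o)},\qquad|\beta|_0/|\beta|_\tau=e^{d(\tau,o)}.$$
Since $L(s)$ is a closest point to $\sigma$, (\ref{K}) gives $|\alpha|_s\le|\alpha|_0$. Therefore
$$R^7v(\alpha)\le e_s(\alpha)\le|\alpha|_0\le R^{1/2}\max\{h(\alpha),v(\alpha)\},$$
and so $v(\alpha)<R^{-6}h(\alpha)$. Likewise $h(\beta)<R^{-6}v(\beta)$. By (\ref{K}), (\ref{GM}) and Lemma \ref{intersection},
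$$d(\sigma,\tau)\ge\log\frac{|\alpha|_\tau}{|\alpha|_\sigma}\ge\log\frac{i(\alpha,\beta)}{|\alpha|_\sigma|\beta|_\tau}\ge d(\sigma,o)+d(\tau,o)-5W.$$
But $d(\sigma,\tau)\le d(\sigma,L)\le d(\sigma,o)$, so $d(\tau,o)\le5W$. It follows that $t\le d(o,\tau)+d(\tau,L)\le10W$, a contradiction.
\end{proof}

\section{Thick geodesics that make slow progress}

For a pseudo-Anosov map $f$, let $\lT(f)$ be its translation length in $\TT(S)$. Let $\lC(f)=\lim d_{\mathcal C}(\alpha,f^n\alpha)/n$ be its translation length in the curve graph, whose edges join disjoint curves.

\begin{theorem}[Sharpness]\label{sharp}
There is an absolute $\ep_0>0$ such that for every $S$ and every $\ep\le\ep_0$, some pseudo-Anosov map has an $\ep$-thick axis $L$ with these properties:

{\rm(a)} if $L$ satisfies $(*)$, with any $b_1\ge0$, then $b_2\ge c\chi^3/\ep$;

{\rm(b)} $\diam\pi_L^{C}(\sigma)\ge c\chi^2/\ep$ for some $\sigma$.
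\end{theorem}

We deduce this from a lemma and a family of examples on spheres.

\begin{lemma}[Horoballs]\label{horoball}
Let $L$ be $\ep$-thick and satisfy $(*)$. For each curve $\alpha$, the set $H(\alpha)=\{\sigma:E_\sigma(\alpha)<\ep e^{-2b_1}\}$ satisfies $\diam\pi_L(H(\alpha))\le b_2$. If $L$ is the axis of $f$, then $\lT(f)\le b_2\,\lC(f)$.
\end{lemma}

\begin{proof}
For the ray in (\ref{busemann}) we have
\begin{equation}
d(\sigma_r,L)\ge r+\log(\sqrt\ep/|\alpha|_\tau).\label{far}
\end{equation}
By (\ref{busemann}) again, each $\sigma\in H(\alpha)$ has $d(\sigma_r,\sigma)<d(\sigma_r,L)-b_1$ for all large $r$. So any two points of $H(\alpha)$ lie in one ball to which $(*)$ applies.

Disjoint curves can be made short simultaneously. So if $\alpha_0,\dots,\alpha_k$ is a path from $\alpha$ to $f^n\alpha$ in the curve graph, consecutive sets $\pi_L(H(\alpha_i))$ meet. The last set is the image of the first under $f^n$. Hence $n\lT(f)\le(k+1)b_2$.
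\end{proof}

\begin{proposition}[Examples]\label{examples}
There is an absolute $M_0$ such that, for all integers $N\ge5$ and $M\ge M_0$, the $N$-punctured sphere has a pseudo-Anosov map $f$ with axis $L$ such that:

{\rm(i)} $L$ is $c/M$-thick;

{\rm(ii)} $\lT(f)\ge cN^3M\,\lC(f)$;

{\rm(iii)} some curve $\gamma$ has $E(\gamma)\le C/M$ along a subsegment of $L$ of length $cN^2M$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{sharp}]
If $g\ge1$, then $S$ is a double cover of the sphere with $N=2g+2+\lfloor p/2\rfloor$ punctures. The cover is ramified at $2g+2$ of them, and we fill in all of these, or all but one if $p$ is odd. Here $N\ge5$ and $N\ge\chi/2$.

A power of $f$ lifts to $S$, and properties (i)--(iii) persist by Lemma \ref{covers}. For (ii), paths in the curve graph lift to paths. For (iii), an annulus lifts to annuli of at least half its modulus. So (i)--(iii) hold on every $S$, with $\chi$ in place of $N$.

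Choose $M\asymp1/\ep$ so that $L$ is $\ep$-thick. Then (a) follows from (ii) and Lemma \ref{horoball}. For (b), take $\alpha=\gamma$ in (\ref{busemann}) and (\ref{far}). When $r$ is large, every point $x$ of the subsegment in (iii) has $d(\sigma_r,x)\le d(\sigma_r,L)+C$.
\end{proof}

The rest of this section proves Proposition \ref{examples}. We regard punctures as marked points. Until the last step, $N$ exceeds a large absolute constant $N_0$.

\paragraph{A horseshoe.}
Let $Q$ be the quotient of $\mathbb R^2$ by the maps $u\mapsto\pm u+w$, $w\in4\Z^2$. It is a flat sphere tiled by unit squares. It has four \emph{corners} of angle $\pi$, one of which is $0$. The symmetric matrix
$$A=A_1A_2=\begin{pmatrix}1&8\\0&1\end{pmatrix}\begin{pmatrix}1&0\\8&1\end{pmatrix}=\begin{pmatrix}65&8\\8&1\end{pmatrix}$$
acts on $Q$ and fixes every vertex of the tiling. Its eigenvalues are $\lambda^{\pm1}$, with $\lambda>65$. The eigenlines cut the plane into four open \emph{quadrants}. The vectors $\xi_1=(1,0)$ and $\xi_2=(0,1)$ lie in adjacent quadrants, which stay distinct modulo $\pm1$. Put $\xi_3=(1,1)$.

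For $\xi\in\{\xi_1,\xi_2,\xi_3\}$, write $\xi=\xi^++\xi^-$ as a sum of an expanded and a contracted vector, and let
$$B(\xi)=\{s\xi^++s'\xi^-:0\le s,s'\le1\}.$$
This rectangle is inscribed in the circle with diameter $[0,\xi]$. It contains no lattice points except $0$ and $\xi$. To a sequence of \emph{symbols} $\omega\in\{0,1\}^{\Z}$ we associate the points
$$x_n=(1-\lambda^{-1})\sum_{i\ge0}\lambda^{-i}\bigl(\omega_{n+i}\,\xi^++\omega_{n-1-i}\,\xi^-\bigr)\in B(\xi).$$
Our sequences will be periodic and nonzero, so that $x_n$ lies in the open quadrant of $\xi$. The formula gives three facts.

\begin{itemize}
\item[(H1)] $x_{n+1}-\omega_n\xi=A(x_n-\omega_n\xi)$.
\item[(H2)] If $\omega_{n-1}=\omega_n$, then $|x_n-\omega_n\xi|<1/40$.
\item[(H3)] If $n$ lies in a maximal block $[n_0,n_1)$ of zeros, then $|x_n|\asymp\lambda^{-\min(n-n_0,\,n_1-n)}$.
\end{itemize}

\paragraph{The surfaces.}
Choose $m\in[N/20,N/20+3)$ so that $D=(N-2m)/3$ is an integer. For large $N$ we have $m+2\le D/3$. Take $D$ copies of $Q$, called \emph{sheets}. For $1\le k<D$, put $u_k=\xi_1$ if $k$ is odd and $u_k=\xi_2$ if $k$ is even.

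Given points $w_k\in B(u_k)$ in the open quadrant of $u_k$, cut sheets $k$ and $k+1$ along $[0,w_k]$ and reglue them crosswise. We call this \emph{slit $k$}. The two slits on a sheet meet only at $0$. The result $X(w)$ is a branched cover of $Q$ of degree $D$. It has a simple branch point over each $w_k$. It has a single point over $0$, the \emph{apex}, because a product of the transpositions $(k,k+1)$ in any order is a $D$-cycle. By Riemann--Hurwitz, $X(w)$ is a sphere. Slit $k$ separates it into a \emph{left side}, made of sheets $1,\dots,k$, and a \emph{right side}.

Call slit $j$ \emph{moving} if $D/3\le j\le2D/3$, and put
$$K=MD,\qquad T=(m+1)K.$$
Divide the integers into \emph{stages} $[2Tl,2T(l+1))$. Assign the stages cyclically to the moving slits in increasing order, starting at $l=0$. Give slit $k$ the symbol $0$ during the stages assigned to it, and the symbol $1$ at all other times. Let $w_k(n)\in B(u_k)$ be the associated points. For a slit that is not moving, $w_k(n)=u_k$ always.

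We mark $N=3D+2m$ points on $X(w(n))$. The first $3D$ are the corners other than the apex. For the rest, let $1\le i\le m$, and lift $B(\xi_3)$ so that its diagonal $[0,\xi_3]$ lies in sheet $i$, and again so that it lies in sheet $D+1-i$. Each lift crosses at most one slit, so it stays in sheets that carry no moving slit. The lifts are disjoint away from the apex. In each of the two lifts, mark the point $x_n$ associated to the following sequence: in each stage $[n_0,n_1)$ the symbol is $0$ on $[n_0+iK,\,n_1-iK)$ and $1$ elsewhere. These are the left and right marked points \emph{of index $i$}. Call the resulting marked sphere $X_n$.

\paragraph{The maps.}
We claim that if $n$ is in a stage assigned to $j$, there is an affine homeomorphism $f_n:X_n\to X_{n+1}$ with derivative $\pm A$ that preserves the marked points and each side of slit $j$.

Let $Y$ be the two-component surface obtained by omitting slit $j$ and taking $w_k=u_k$ for all $k\ne j$. It is tiled by unit squares. Each sheet has at most one horizontal and one vertical slit, so every row and every column closes up after $4$ or $8$ squares. The shears $A_1$ and $A_2$ are therefore realized by affine multitwists of $Y$, which fix pointwise all horizontal edges and all vertical edges, respectively.

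Their product $\phi$ covers the action of $A$ on $Q$ and fixes every vertex. At a vertex, both twists map each sector spanned by $\xi_1$ and $\xi_2$ (up to sign) into itself. So $\phi$ fixes the expanding ray in that sector. Since $\phi$ preserves orientation, it fixes every ray in an eigendirection at every vertex.

For $w=w(n)$ or $w(n+1)$, we recover $X(w)$ from $Y$ by two kinds of surgery. First, we make slit $j$ along $[0,w_j]$. Second, for each $k\ne j$ we cut along the two lifts of $[u_k,w_k]$ that start at the branch point of slit $k$, and reglue crosswise. The second surgery replaces slit $k$ by the broken slit $[0,u_k]\cup[u_k,w_k]$. This can be straightened by exchanging the triangle $(0,u_k,w_k)$ between sheets $k$ and $k+1$. The triangle meets the other slits of those sheets only at $0$, so the exchange is an isomorphism of covers. It does not affect the sides of slit $j$.

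By (H1),
$$w_j(n+1)=Aw_j(n),\qquad w_k(n+1)-u_k=A\bigl(w_k(n)-u_k\bigr)\quad(k\ne j).$$
In sheets $j$ and $j+1$ of $Y$, the quadrant of $u_j$ is a sector at a vertex over $0$ that no slit crosses, and $\phi$ fixes its bounding rays. So $\phi$ carries the cuts for $w(n)$ to the cuts for $w(n+1)$, compatibly with the gluings. It thus induces $f_n$.

Finally, a marked point of index $i$ is joined within its rectangle to the vertex over $0$ if its symbol is $0$, and to the vertex over $\xi_3$ if its symbol is $1$. Since $\phi$ fixes the eigendirection rays at that vertex, (H1) shows that the point goes to its position at time $n+1$. This proves the claim.

Take the expanding direction of $A$ as the horizontal of a quadratic differential on $X_n$. All its poles are marked, so the $f_n$ are Teichm\"uller maps, and the $X_n$ lie along a geodesic $L$ at spacing $\log\lambda$. The construction has period $P=2T\cdot\#\{\text{moving slits}\}$. Hence $L$ is the axis of the pseudo-Anosov map $f=f_{P-1}\cdots f_0$, and
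$$\lT(f)=P\log\lambda\ge cN^3M.$$

\paragraph{Proof of (ii).}
Let $\beta$ and $\beta'$ be the closed geodesics $y=3/2$ in sheets $1$ and $D$ of $X_0=X_P$. Each encloses two corners, and they are disjoint. The left side of slit $j$ is preserved during its stage, and is contained in the left side of slit $j+1$. By induction, $f(\beta)$ lies on the left side of the last moving slit. So it misses $\beta'$, and $\lC(f)\le2$.

\paragraph{Proof of (i).}
Symbols change only at multiples of $K$, and extremal lengths change by a bounded factor over a bounded distance. So it suffices to treat $X_n$ with $K\nmid n$. Let the stage $[n_0,n_1)$ containing $n$ be assigned to $j$, and put $\rho=\min(n-n_0,n_1-n)\le T$.

By (H2), all the surgeries and marked points are within $1/40$ of the vertices of $Y$. The midlines of the rows and columns of $Y$ therefore survive in $X_n$. They are cores of unmarked flat cylinders of modulus at least $1/16$, so they have hyperbolic length at most $16\pi$. Each midline crosses another, and crossing midlines have positive intersection number because they are flat geodesics. The midlines cut $X_n$ into discs with at most one marked point, together with one annulus $\Omega$. This annulus is the preimage of the square $(-\frac12,\frac12)^2$ about $0$.

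Let $\alpha$ be a curve of very small extremal length. Consider the part of its collar at distance more than $32\pi$ from the boundary. No midline enters this part, since otherwise two crossing midlines would both lie in the collar. So this part lies in $\Omega$, and it has modulus at least $1/E(\alpha)-C$. It remains to show:

\medskip
{\em An unmarked annulus $U\subset\Omega$ whose core is essential and non-peripheral in $X_n$ has modulus at most $CM$.}
\medskip

Let $u$ be the complex coordinate of $\mathbb R^2$. The function $F=u^2$ makes $\Omega$ a degree $D$ cover of a disc. It is totally ramified at the apex, and has one other critical point $\zeta_0$, which is simple and lies over $w_j(n)^2$. Its degrees on the left and right ends of $\Omega$ are $j$ and $D-j$. Extend the cover over the whole Riemann sphere, with further branching only over $\infty$. By Riemann--Hurwitz the extended surface is a sphere. In a suitable coordinate $\zeta$ on it,
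$$F=\kappa\,(\zeta-1)^D/\zeta^{\,j},\qquad\zeta_0=-\frac j{D-j},\qquad|F(\zeta_0)/\kappa|=\frac{D^D}{j^j(D-j)^{D-j}}\in[1,2^D].$$
The set $|F|>|F(\zeta_0)|$ has a left component around $\zeta=0$ and a right component around $\zeta=\infty$.

Consider a point of the right component with $|F/F(\zeta_0)|=e^\eta\ge4^D$. Since $|F/\kappa|\le2^D$ on the unit circle, this point has $|\zeta|>1$. From $|F/\kappa|=|\zeta|^{D-j}|1-1/\zeta|^D$ we get first $|\zeta|\ge2$, and then $(D-j)\log|\zeta|=\eta+O(D)$. Symmetrically, in the left component $-j\log|\zeta|=\eta+O(D)$.

By (H3), $|w_j(n)|\asymp\lambda^{-\rho}$, and a marked point of index $i$ that lies in $\Omega$ has $|u|\asymp\lambda^{iK-\rho}$. If the marked points of index $i$ are not in $\Omega$, or if $i>m$, then $iK\ge\rho$. In that case choose an auxiliary point in each component with $|F|=\lambda^{2(iK-\rho)}$. It lies outside $\Omega$. We now have, for every $i\ge1$, a left point $\zeta_{-i}$ and a right point $\zeta_i$, both with $\eta=2iMD\log\lambda+O(1)$. Thus
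$$\log|\zeta_i|=\frac{2D\log\lambda}{D-j}\,iM+O(1),\qquad\log|\zeta_{-i}|=-\frac{2D\log\lambda}{j}\,iM+O(1).$$
Recall that $D/3\le j\le2D/3$. So for $M\ge M_0$, in the sequence $\dots,\zeta_{-2},\zeta_{-1},\zeta_1,\zeta_2,\dots$ each absolute value is between $2$ and $e^{CM}$ times the previous one.

The annulus $U$ misses this sequence. The bounded component of its complement contains at least two terms: either it contains the whole left complement of $\Omega$, or it is a disc in $\Omega$, which must have two marked points. Let $x$ be the last term in this component, let $y$ be another, and let $z$ be the term following $x$. Then $U$ separates $\{x,y\}$ from $\{z,\infty\}$, and
$$|y-x|\ge|x|/2,\qquad|z-x|\le2e^{CM}|x|.$$
By (\ref{teich}), $U$ has modulus at most $CM$. This proves (i).

\paragraph{Proof of (iii).}
Let $\gamma$ be the curve separating the two sides of slit $j$. It is preserved during the stage. Suppose $K\nmid n$ and $\rho\ge K$. On the left side, the region $2|w_j(n)|<|u|<c\lambda^K|w_j(n)|$ lies in $\Omega$ and has no marked or singular points. It is a round annulus in a cone of angle $j\pi$, with core $\gamma$. Its modulus is $(K\log\lambda-O(1))/j\pi\ge cM$. These times fill, up to bounded gaps, an interval of length $2(T-K)=2mK\ge cN^2M$.

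\paragraph{Few punctures.}
Finally, let $5\le N\le N_0$. There are finitely many such $N$, so constants may depend on $N$. The points $x_0\in B(\xi_3)$, taken over all sequences $\omega$, form a compact $A$-invariant proper subset of $Q$. Choose $N-5$ distinct periodic points outside it, none of them a corner.

Let $X_n$ be $Q$ marked at the corners, at the images of these points under $A^n$, and at the point $x_n\in B(\xi_3)$ for the periodic sequence with $M$ zeros followed by a single $1$. The map $A$ takes $X_n$ to $X_{n+1}$, and a power of $A$ is a pseudo-Anosov map $f$ whose axis contains all the $X_n$.

Distances between marked points are bounded below independently of $n$ and $M$, except for the distance from $0$ to $x_n$. So the only curve that can be short is the curve $\gamma$ around these two points. When $|x_n|$ is small, $1/E(\gamma)\asymp\log(1/|x_n|)$, by an explicit round annulus and (\ref{teich}). With (H3), this gives (i) and (iii).

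For a block $[n_0,n_1)$ of zeros, the segments $[0,x_n]$ with $n_0\le n\le n_1$ are carried to one another by $A$. They avoid the other marked points, since the middle one is very short, and so they determine a single curve $\gamma$. At time $n_1$ this curve misses a closed geodesic $\beta$ of the form $y=\text{const}$, with $y$ near $3/2$. At time $n_1+1$, the curve of the next block misses such a geodesic $\beta'$. Since $i(A\beta,\beta')\le C$, the curves of consecutive blocks are a bounded distance apart in the curve graph \cite{He}. Each block takes time $(M+1)\log\lambda$, and (ii) follows. The proof of Proposition \ref{examples} is complete. \qed

\section{Applications}\label{applications}

In this section $\ep\le1$, and $b=C\chi^3/\ep$ is the constant of Theorem \ref{contraction}.

On closed surfaces, the smallest value of $\lT/\lC$ is comparable to $\log g$, by Gadre--Hironaka--Kent--Leininger \cite{GHKL}. We obtain the largest value among maps with a thick axis.

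\begin{theorem}[Translation lengths]
If the axis of a pseudo-Anosov map $f$ is $\ep$-thick, then $\lT(f)\le C\chi^3\ep^{-1}\lC(f)$. For every $S$ and $\ep\le\ep_0$, some such $f$ has $\lT(f)\ge c\chi^3\ep^{-1}\lC(f)$.
\end{theorem}

\begin{proof}
The first claim follows from Theorem \ref{contraction} and Lemma \ref{horoball}. The second is Proposition \ref{examples}, lifted to $S$ as in the proof of Theorem \ref{sharp}.
\end{proof}

The two applications in \cite{Mi} to quasi-geodesics and horoballs also become effective. As there, a \emph{$K$-quasi-geodesic} is a path each of whose subpaths has length at most $K$ times the distance between its ends.

\begin{theorem}[Stability of quasi-geodesics]
A $K$-quasi-geodesic with endpoints on an $\ep$-thick geodesic $L$ stays within $CK^2\chi^3/\ep$ of $L$.
\end{theorem}

\begin{proof}
Put $r=2Kb$, and let $\ell$ be the length of a maximal subpath outside the $r$-neighborhood of $L$. Cut it into at most $\ell/r+1$ pieces of length at most $r$. Each piece projects to a set of diameter at most $b$, so $\ell\le K\bigl(2r+b(\ell/r+1)\bigr)$. This gives $\ell\le10K^2b$. The path therefore stays within $r+\ell/2\le7K^2b$ of $L$.
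\end{proof}

\begin{theorem}[Projections of horoballs]
If $L$ is $\ep$-thick, then for every curve $\alpha$ and every $\eta\ge1$,
$$\diam\pi_L\{\sigma:E_\sigma(\alpha)\le\eta\}\le C(\chi^3/\ep+\log\eta).$$
\end{theorem}

\begin{proof}
Put $a=1+\frac12\log(\eta/\ep)$. Moving along the ray that shortens $\alpha$, we see that each such $\sigma$ is within $a$ of a point $\tau$ with $E_\tau(\alpha)<\ep$. If $d(\sigma,L)\ge a$, the projections of $\sigma$ and $\tau$ are within $b$ of each other. Otherwise they are within $4a$, by the triangle inequality. Now apply Lemma \ref{horoball} with $b_1=0$.
\end{proof}

\end{document}
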